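\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,mathtools,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Stability up to the boundary]{Stability up to the boundary for an inverse medium problem with internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the potential in $\Delta u+Vu=0$ from one internal measurement $Vu^2$, in any dimension and without knowing $V$ on the boundary. We prove H\"older stability in the whole domain for every nonzero, nonnegative Dirichlet datum, and for a large class of sign-changing data. For an arbitrary nonzero datum we prove logarithmic stability, and we show that the modulus is optimal. The main tool is a doubling inequality at the boundary for solutions whose boundary values have one sign. It extends a unique continuation theorem of Baouendi and Rothschild to $C^2$ domains and bounded potentials.

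\medskip
\noindent
{\bf Mathematics subject classification :} 35R30, 35B60.

\smallskip
\noindent
{\bf Key words :} Helmholtz equation, internal data, optimal stability, boundary unique continuation, Carleman inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. Potentials and solutions are real valued. We write $\Omega(x,r)=\Omega\cap B(x,r)$ and $\Gamma(x,r)=\Gamma\cap B(x,r)$.

Fix $p>n$, a nonzero $h\in W^{2-1/p,p}(\Gamma)$, and constants $0<v_0\le V_0$, $M>0$, $K>0$, $0<\alpha\le1$. Let $\mathscr A$ be the set of pairs $(V,u)\in L^\infty(\Omega)\times W^{2,p}(\Omega)$ such that $v_0\le V\le V_0$, $\|u\|_{W^{2,p}(\Omega)}\le M$ and
\[
\Delta u+Vu=0\ \text{ in }\Omega,\qquad u=h\ \text{ on }\Gamma .
\]
Let $\mathscr A_K$ be the subset on which the H\"older seminorm $[V]_\alpha$ is at most $K$. No spectral condition is imposed. For $\alpha=1$ and suitable constants, $\mathscr A_K$ contains the class considered by Choulli and Triki in \cite{CT2}.

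The problem is to determine $V$ from $I=Vu^2$, or equivalently from
\[
J=I^{1/2}=\sqrt V\,|u| .
\]
It is the second step of microwave imaging by elastic deformation \cite{ACGRT,Tr}. We write $\tilde J$ for the datum of a second pair $(\tilde V,\tilde u)$. Unless otherwise stated, constants depend only on $\Omega$ and on the quantities fixed above.

We call $x_0\in\Gamma$ \emph{regular} for $h$ if there are $0<\kappa<1$ and $r_0>0$ such that, for all $x\in\Gamma(x_0,r_0)$ and $0<r\le r_0$, one of the following holds:
\begin{itemize}
\item[(a)] $h\ge0$ on $\Gamma(x,r)$, or $h\le0$ on $\Gamma(x,r)$;
\item[(b)] there is $y\in\Gamma$ with $B(y,\kappa r)\subset B(x,r)$ such that $|h|\ge\kappa\sup_{\Gamma(x,2r)}|h|$ on $\Gamma(y,\kappa r)$.
\end{itemize}
The set of regular points is denoted by $\Gamma_h$. It contains every point near which $h$ does not change sign. For smooth $\Gamma$ and $h$, it also contains every point at which $h$ vanishes to finite order (Remark \ref{rem}).

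\begin{theorem}[H\"older stability]\label{T1}
Let $\omega$ be a compact subset of $\Omega\cup\Gamma_h$. There exist $C>0$ and $\mu>0$, depending also on $\omega$, such that
\begin{align*}
\|V-\tilde V\|_{L^1(\omega)}&\le C\|J-\tilde J\|_{L^1(\Omega)}^\mu, &&(V,u),(\tilde V,\tilde u)\in\mathscr A,\\
\max_\omega|V-\tilde V|&\le C\|J-\tilde J\|_{L^1(\Omega)}^\mu, &&(V,u),(\tilde V,\tilde u)\in\mathscr A_K.
\end{align*}
In particular, both estimates hold with $\omega=\overline\Omega$ whenever $h\ge0$.
\end{theorem}

The closest earlier results are the following. Alessandrini \cite{Al} proved an interior H\"older estimate in $L^1$ for bounded potentials. Choulli and Triki \cite[Theorems 1.1, 1.2 and 1.4]{CT2} proved H\"older estimates in $L^\infty$ for $n=2,3$ and Lipschitz potentials that agree on $\Gamma$, with $J-\tilde J$ measured in $H^1(\Omega)$. They reach the boundary points where $h\neq0$ and those interior to $\{h=0\}$. All these points are regular. The points they leave out form the relative boundary of $\{h=0\}$, which includes the edge of any localized illumination.

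For smooth data, Theorem \ref{T1} leaves out only points where $h$ both changes sign and vanishes to infinite order. The next two theorems describe the worst that can happen there.

\begin{theorem}[arbitrary boundary data]\label{T2}
For every nonzero $h$ there is $C>0$ such that, for all distinct $(V,u),(\tilde V,\tilde u)\in\mathscr A_K$,
\[
\|V-\tilde V\|_{L^\infty(\Omega)}\le C\left[\ln\left(2+\|J-\tilde J\|_{L^1(\Omega)}^{-1}\right)\right]^{-\alpha}.
\]
\end{theorem}

\begin{theorem}[optimality]\label{T3}
Let $\overline V>0$ be a constant that is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Let $\Theta:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\Theta(t)=o(|\ln t|^{-\alpha})$ as $t\to0$. There exist a nonzero $h$, which is the trace of a function in $C^\infty(\overline\Omega)$, and potentials $V_j\in\overline V+C_0^\infty(\Omega)$ tending to $\overline V$ in $C^{0,\alpha}(\overline\Omega)$, such that the data $J_j$ of $V_j$ and $J$ of $\overline V$ satisfy
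\[
\frac{\|V_j-\overline V\|_{L^\infty(\Omega)}}{\Theta\left(\|J_j-J\|_{H^1(\Omega)}+\|J_j-J\|_{L^\infty(\Omega)}\right)}\longrightarrow\infty .
\]
When $\Omega$ is a ball, $\Gamma\setminus\Gamma_h$ consists of a single point.
\end{theorem}

Thus global H\"older stability for arbitrary $h$ is false in every domain, even under the other assumptions of \cite{CT2}.

Two ingredients enter the proofs. The first is a two-sided Lipschitz estimate with a weight.

\begin{theorem}\label{T4}
There is $C>0$ such that, for $1\le q\le\infty$ and $(V,u),(\tilde V,\tilde u)\in\mathscr A$,
\begin{equation}\label{lip}
\|u-\tilde u\|_{L^q(\Omega)}+\|(V-\tilde V)u\|_{L^q(\Omega)}\le C\|J-\tilde J\|_{L^q(\Omega)}.
\end{equation}
Conversely, if $0$ is not a Dirichlet eigenvalue of $\Delta+V$, then for $\tilde V$ close enough to $V$ in $L^\infty(\Omega)$,
\begin{equation}\label{conv}
\|J-\tilde J\|_{L^q(\Omega)}\le C_V\|(V-\tilde V)u\|_{L^q(\Omega)}.
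\end{equation}
\end{theorem}

A weighted estimate in $H^1$ with exponent $1/2$ is proved in \cite[Theorem 2.2]{CT1}. Lipschitz estimates for solutions that do not vanish are found in \cite{Tr} and \cite[Theorems 1.1 and 1.2]{Ch}. Theorem \ref{T4} allows any nodal set, and it identifies the best H\"older exponent at a given potential.

\begin{corollary}\label{C1}
Let $(V,u)\in\mathscr A_K$ satisfy $v_0<\min V\le\max V<V_0$, $[V]_\alpha<K$ and $\|u\|_{W^{2,p}(\Omega)}<M$, and assume that $0$ is not a Dirichlet eigenvalue of $\Delta+V$. Let $\omega\subset\overline\Omega$ be compact, $N\ge0$ and $1\le q\le\infty$. The estimate
\[
\max_\omega|V-\tilde V|\le C\|J-\tilde J\|_{L^q(\Omega)}^{\alpha/(\alpha+N+n/q)},\qquad(\tilde V,\tilde u)\in\mathscr A_K,
\]
holds for some $C$ if and only if, for some $c>0$, we have $\|u\|_{L^q(\Omega(x,r))}\ge cr^{N+n/q}$ for all $x\in\omega$ and $0<r\le1$.
\end{corollary}

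The second ingredient, which is the main one, concerns unique continuation.

\begin{theorem}\label{T5}
Let $V\in L^\infty(\Omega)$ have arbitrary sign, and let $u\in W^{2,p}(\Omega)$ be a nonzero solution of $\Delta u+Vu=0$. If $x_0\in\Gamma$ and $u\ge0$ on $\Gamma(x_0,r_0)$, then
\[
\|u\|_{L^1(\Omega(x_0,2r))}\le C\|u\|_{L^1(\Omega(x_0,r))},\qquad r>0.
\]
In particular, $u$ does not vanish to infinite order at $x_0$. The constant depends only on $\Omega$, $p$, $r_0$, a bound for $\|V\|_{L^\infty(\Omega)}$, and a bound for $\|u\|_{L^1(\Omega)}/\|u\|_{L^1(\Omega(x_0,r_2))}$, where $r_2>0$ is determined by the first four quantities.
\end{theorem}

Finite order of vanishing under this sign condition is due to Baouendi and Rothschild \cite{BR} for harmonic functions in a half ball; see \cite{HKMP} for the plane. Berhanu \cite{Be} proved their conjecture that the same holds for operators and boundaries that are real analytic. For $u=0$ on $\Gamma(x_0,r_0)$, doubling inequalities are classical \cite{AE}. We know of no earlier result in the generality of Theorem \ref{T5}.

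Some of our constants, including $\mu$, come from compactness and are not explicit. We do not claim that regularity of every point is necessary for H\"older stability, and we do not treat the local measurements of \cite[Theorem 1.3]{CT2}.

In Section 2 we prove Theorem \ref{T5} and derive weighted interpolation inequalities that hold up to the boundary. Section 3 contains the proofs of the other results. Three estimates of unique continuation used in Section 2 are proved in the appendix.

\section{Weighted interpolation inequalities}

Let $\mathscr S$ be the set of $u\in W^{2,p}(\Omega)$ that solve $\Delta u+Vu=0$ for some $V$ with $|V|\le V_0$. For $u\in\mathscr S$, put
\[
m(x,r)=\|u\|_{L^1(\Omega(x,r))},\qquad u_-=\max(-u,0).
\]
We write $m(r)$ when the center is clear, and $d_\Gamma$ for the distance to $\Gamma$.

We recall two interior results. The first is the three-ball inequality (see \cite[Theorem A.1]{CT2}). The second is the Muckenhoupt property of Garofalo and Lin \cite{GL1,GL2} (see also \cite[Section 4]{Al}). They are usually stated with $L^2$ norms, which local boundedness allows one to replace by $L^1$ norms.

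\begin{lemma}\label{known}
Let $u\in\mathscr S$.

\noindent(1) If $B(y,4r)\subset\Omega$, then $m(y,2r)\le Cm(y,r)^{s}m(y,4r)^{1-s}$, where $C>0$ and $0<s<1$ depend only on $\Omega$ and $V_0$.

\noindent(2) If $B(y,r)\subset\Omega$ and $0<m(y,r)\le Dm(y,r/2)$, then
\[
r^{-n}\int_{B(y,r/2)}|u|^{-\delta}dx\le C\left(r^{-n}m(y,r)\right)^{-\delta},\qquad0<\delta\le\delta_0,
\]
where $C$ and $\delta_0>0$ depend only on $\Omega$, $V_0$ and $D$.
\end{lemma}

In particular, the zero set of a nonzero $u\in\mathscr S$ has measure zero. The set $\mathscr A$ is sequentially compact for weak-$*$ convergence of $V$ and $C^1(\overline\Omega)$ convergence of $u$. Since $h\ne0$, it follows that
\begin{equation}\label{low}
\inf\left\{m(x,r);\ (V,u)\in\mathscr A,\ x\in\overline\Omega\right\}>0\quad\text{for each }r>0.
\end{equation}

The next three propositions are proved in Appendix A. In the first two, the constants depend only on $\Omega$, $p$, $V_0$ and, in the first, on $\sigma$.

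\begin{proposition}\label{P1}
For each $0<\sigma<1$ there exist $\lambda\ge2$, $\Lambda\ge2\lambda$, $r_1>0$ and $C\ge1$ with the following property. If $u\in\mathscr S$, $x_0\in\Gamma$, $0<r\le r_1$ and $u\ge0$ on $\Gamma(x_0,\Lambda r)$, then
\[
m(x_0,2\lambda r)\le C\,m\big(x_0-r\nu(x_0),r/2\big)^{\theta}\,m(x_0,\Lambda r)^{1-\theta},\qquad\theta=\lambda^{-\sigma}.
\]
\end{proposition}

\begin{proposition}\label{P2}
There exist $c_0>0$ and $b\ge2$ such that, for $u\in\mathscr S$, $x_0\in\Gamma$, every odd integer $k\ge1$ and $0<r\le\rho\le R\le c_0k^{-n-1}$,
\[
\frac{m(x_0,\rho)}{\rho^{k+n}}\le b^k\left(\frac{m(x_0,r)}{r^{k+n}}+\frac{m(x_0,R)}{R^{k+n}}+\int_{\Gamma(x_0,R)}\frac{u_-(x)\,dS}{(r+|x-x_0|)^{k+n-1}}\right).
\]
\end{proposition}

\begin{proposition}\label{P3}
For $(V,u)\in\mathscr A$, $x\in\overline\Omega$ and $0<r\le1$, we have $m(x,r)\ge e^{-C/r}$.
\end{proposition}

Proposition \ref{P2} implies that a doubling bound at one sufficiently small scale persists at all smaller scales.

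\begin{lemma}\label{persist}
In the setting of Proposition \ref{P2}, assume that $m(R)\le2^km(R/(4b))$. Then, for $0<r\le R/2$,
\[
m(2r)\le C_k\left(m(r)+r^{k+n}\int_{\Gamma(x_0,R)}\frac{u_-(x)\,dS}{(r+|x-x_0|)^{k+n-1}}\right).
\]
\end{lemma}

\begin{proof}
This is clear if $r\ge R/(4b)$. Otherwise, apply Proposition \ref{P2} with $\rho=R/(4b)$. The left side is at least $2b^km(R)R^{-k-n}$, so $m(R)R^{-k-n}$ is bounded by the sum of the other two terms in the parentheses. Now apply the proposition with $\rho=2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $V_0\ge\|V\|_{L^\infty(\Omega)}$ and normalize $\|u\|_{L^1(\Omega)}=1$. Use Proposition \ref{P1} with $\sigma=1/(n+2)$, and set $r_2=\min(r_1,r_0/\Lambda)$. For $r\le r_2$ we get $m(2\lambda r)\le Cm(2r)^\theta$. Hence the nonincreasing function $f=\ln(1/m)$ satisfies
\[
f(r)\le\lambda^\sigma\big(f(\lambda r)+\ln C\big),\qquad r\le r_2 .
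\]
Iteration gives $f(r)\le C(1+f(r_2))r^{-\sigma}$ for $r\le r_2$.

With $R=c_0k^{-n-1}$, it follows that $f(R/(4b))\le Ck^{(n+1)/(n+2)}$. Fix an odd $k$ so large that this is at most $k\ln2$ and $R\le r_2$. Lemma \ref{persist} then applies, and its boundary integral vanishes. This proves the inequality for $r\le R/2$. For larger $r$ we have $m(2r)\le1\le2^km(r)$.
\end{proof}

\begin{theorem}\label{neg}
Let $\omega\subset\Omega\cup\Gamma_h$ be compact. There exist a neighborhood $\omega'$ of $\omega$ in $\overline\Omega$ and constants $\delta,C>0$ such that $\int_{\omega'}|u|^{-\delta}dx\le C$ for all $(V,u)\in\mathscr A$.
\end{theorem}

\begin{proof}
Near interior points this follows from Lemma \ref{known} and \eqref{low}. It therefore suffices to work near a regular point $x_0$. We may decrease $r_0$ as needed. Let $x\in\Gamma(x_0,r_0)$; all constants below are independent of $x$ and $u$. Write $m(r)=m(x,r)$ and $H(r)=\sup_{\Gamma(x,r)}|h|$. Let $r_*$ be the largest $r\in[0,r_0]$ for which (a) holds. Changing the sign of $u$ if necessary, we assume $h\ge0$ on $\Gamma(x,r_*)$.

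\smallskip
\textbf{Step 1: doubling above $r_*$.} For $r_*<r\le r_0$, condition (b) holds, so $H(2r)\le\kappa^{-1}H(r)$. Near the point $y$ of (b), write $\Omega$ as $\{\xi_n>\gamma(\xi')\}$. Let $\psi=(\xi_n-\gamma(\xi'))\zeta$, where $\zeta\ge0$ is a standard cutoff at $y$ whose radius is a small multiple of $\kappa r$. Then $|\Delta\psi+V\psi|\le C/r$, and $h$ has one sign on $\Gamma\cap\operatorname{supp}\zeta$. Green's formula $\int_\Gamma h\,\partial_\nu\psi=\int_\Omega u(\Delta\psi+V\psi)$ gives $H(2r)\le Cr^{-n}m(r)$. With $N=\log_2(1/\kappa)$, we deduce
\begin{equation}\label{H}
H(\rho)\le C(\rho/r)^Nr^{-n}m(r),\qquad r_*<r\le r_0,\quad r\le\rho\le2r_0 .
\end{equation}

If $r_*<r_0/2$, then $x$ belongs to the compact set of boundary points within $r_0/2$ of $\operatorname{supp}h$. On that set $H(r_0)$ is positive and lower semicontinuous in $x$, hence bounded below. Thus $m(r)\ge cr^{N+n}$ for $r_*<r\le r_0$.

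Fix an odd $k>N$ so large that $R=c_0k^{-n-1}\le r_0$ and that $r_3=R/(4b)$ satisfies $2^kcr_3^{N+n}\ge\sup_{\mathscr A}\|u\|_{L^1(\Omega)}$. If $r_*<r_3$, Lemma \ref{persist} applies. By \eqref{H} and $k>N$, its boundary term is at most $Cm(r)$ when $r>r_*$. Using \eqref{low} for $r\ge R/2$, we obtain
\begin{equation}\label{dbl}
m(x,2r)\le Cm(x,r)
\end{equation}
for all $r>r_*$, provided that $r_*<r_3$.

\smallskip
\textbf{Step 2: smaller balls.} Assume $r_*<r_3$ and $r_*<r\le r_0$. We claim that, for $0<\eta<1$,
\begin{equation}\label{sub}
m(x,r)\le C_\eta\,m(z,\eta r),\qquad z\in\overline\Omega,\ |z-x|\le r .
\end{equation}
Local boundedness at the boundary \cite[Theorem 9.26]{GT}, \eqref{H} and \eqref{dbl} give
\[
\sup_{\Omega(x,r)}|u|\le C\big(H(2r)+r^{-n}m(2r)\big)\le Cr^{-n}m(r).
\]
Hence at least half of $m(r)$ is carried by $\{d_\Gamma\ge cr\}$. Some ball of radius comparable to $\eta r$, centered in that part of $\Omega(x,r)$, therefore carries at least $c_\eta m(r)$. Join it to a ball inside $\Omega(z,\eta r)$ by a chain of at most $C_\eta$ balls, with radii comparable to $\eta r$, whose fourfold dilates lie in $\Omega(x,Cr)$. Since $m(Cr)\le C'm(r)$, Lemma \ref{known}(1) gives \eqref{sub}.

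\smallskip
\textbf{Step 3: doubling at all scales.} We show that \eqref{dbl} holds for every $r>0$. If $r_*\ge r_3$, this follows from Theorem \ref{T5} and \eqref{low}. If $r_*=0$, it is Step 1.

Otherwise, \eqref{sub} gives $m(2r_*)\le Dm(r_*/(4b))$, which settles the range $r_*/2\le r\le r_*$. Fix an odd $k'$ with $2^{k'}\ge D$. If $r_*\le c_0(k')^{-n-1}$, Lemma \ref{persist} with $R=r_*$ settles the range $r\le r_*/2$. If not, $r_*$ is bounded below and Theorem \ref{T5} applies again.

\smallskip
\textbf{Step 4: integration.} Take $\Lambda$ and $r_1$ from Proposition \ref{P1} with $\sigma=1/2$. Let $r\le\min(r_1,r_3/\Lambda)$ and $z=x-r\nu(x)$. Then
\[
m(x,2r)\le Cm(z,r/2).
\]
Indeed, if $\Lambda r\le r_*$, this follows from Proposition \ref{P1} and \eqref{dbl}. If $\Lambda r>r_*$, it follows from \eqref{sub} at radius $\Lambda r$. Moreover, \eqref{dbl} and \eqref{low} give $m(x,r)\ge cr^{N'}$ for some $N'>0$.

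Every $z\in\Omega$ near $x_0$ has the above form with $r=d_\Gamma(z)$, and $B(z,r)\subset\Omega(x,2r)$. By Lemma \ref{known}(2),
\[
d_\Gamma(z)^{-n}\int_{B(z,d_\Gamma(z)/2)}|u|^{-\delta}dy\le Cd_\Gamma(z)^{-N'\delta},\qquad0<\delta\le\delta_0 .
\]
Choose $\delta<1/N'$ and integrate in $z$ over a neighborhood of $x_0$. A given $y$ lies in $B(z,d_\Gamma(z)/2)$ for all $z\in B(y,d_\Gamma(y)/4)$. Fubini's theorem therefore bounds the integral of $|u|^{-\delta}$ over a smaller neighborhood.
\end{proof}

\begin{theorem}\label{interp}
Let $(V,u)\in\mathscr A$.

\noindent(1) For each compact $\omega\subset\Omega\cup\Gamma_h$ there are $C>0$ and $\mu,\mu'\in(0,1)$, independent of $u$ and $f$, such that
\[
\|f\|_{L^1(\omega)}\le C\|f\|_{L^\infty(\Omega)}^{1-\mu}\|fu\|_{L^1(\Omega)}^\mu,\qquad
\max_\omega|f|\le C\|f\|_{C^{0,\alpha}(\overline\Omega)}^{1-\mu'}\|fu\|_{L^1(\Omega)}^{\mu'}.
\]
(2) If $0<\|f\|_{C^{0,\alpha}(\overline\Omega)}\le1$, then $\|f\|_{L^\infty(\Omega)}\le C\big[\ln\big(2+\|fu\|_{L^1(\Omega)}^{-1}\big)\big]^{-\alpha}$.
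\end{theorem}

\begin{proof}
Let $\mu=\delta/(1+\delta)$. Theorem \ref{neg} and H\"older's inequality give $\int_{\omega'}|f|^\mu\le C\|fu\|_{L^1(\Omega)}^\mu$, which implies the first inequality. Taking for $f$ the indicator of $\Omega(x,r)$, we also get $m(x,r)\ge cr^{n/\mu}$ for $x\in\omega$ and $r\le1$.

For $x\in\overline\Omega$ we have $|f(x)|\le|f|+[f]_\alpha r^\alpha$ on $\Omega(x,r)$. Multiplying by $|u|$ and taking norms, we find
\begin{equation}\label{basic}
|f(x)|\le[f]_\alpha r^\alpha+\frac{\|fu\|_{L^q(\Omega)}}{\|u\|_{L^q(\Omega(x,r))}},\qquad1\le q\le\infty .
\end{equation}
Let $q=1$, $\|f\|_{C^{0,\alpha}(\overline\Omega)}\le1$ and $\varepsilon=\|fu\|_{L^1(\Omega)}$. We may assume that $\varepsilon$ is small. The choice $r=\varepsilon^{1/(\alpha+n/\mu)}$ gives the second inequality. For (2), use Proposition \ref{P3} and take $r=2C/|\ln\varepsilon|$, where $C$ is the constant of that proposition.
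\end{proof}

\begin{remark}\label{rem}
{\rm
Suppose that, in some $C^1$ chart of $\Gamma$, the function $h$ is of class $C^N$ and has a nonzero derivative of order $N$ at $x_0$. Then $x_0$ is regular. Indeed, for $x$ near $x_0$ and bounded $\xi$ we have $h(x+r\xi)=P_{x,r}(\xi)+o(r^N)$ uniformly as $r\to0$, where $P_{x,r}$ is a polynomial of degree at most $N$ and norm at least $cr^N$. By compactness, any fixed ball contains a ball of fixed radius on which $|P|\ge c'\|P\|$, for each polynomial $P$ of degree at most $N$. This gives (b).
}
\end{remark}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $a=\sqrt V$, $\tilde a=\sqrt{\tilde V}$ and $w=u-\tilde u$. Then
\begin{equation}\label{id}
(-\Delta+a\tilde a)w=(a+\tilde a)(au-\tilde a\tilde u)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\Gamma .
\end{equation}
For positive solutions, an identity of this type is used in \cite{BRUZ,Ch}. Here we must also control the set $E=\{u\tilde u<0\}$.

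\smallskip
\textbf{Step 1.} We show that $J=\tilde J$ implies $u=\tilde u$. In this case $u$ and $\tilde u$ have the same zeros. As in \cite{Al}, we work on a component of $\Omega\cap\{u\ne0\}$. There $|u|-|\tilde u|$ is annihilated by $-\Delta+a\tilde a$, and it vanishes on the boundary of the component. By the maximum principle, $|u|=|\tilde u|$ in $\Omega$. Since the zero set of $u$ is null, $V=\tilde V$. Then $u+\tilde u$ is a solution with trace $2h\neq0$, so its zero set is null too. Hence $u=\tilde u$.

\smallskip
\textbf{Step 2.} We show that $|E|\to0$ as $\|J-\tilde J\|_{L^1(\Omega)}\to0$, uniformly on $\mathscr A$. Take two sequences in $\mathscr A$ with $\|J_j-\tilde J_j\|_{L^1(\Omega)}\to0$. Along subsequences they converge to pairs $(V,u),(\tilde V,\tilde u)\in\mathscr A$. Since $V_ju_j^2\to Vu^2$ weakly, and likewise for the second sequence, we have $Vu^2=\tilde V\tilde u^2$. So $u=\tilde u$ by Step 1. Consequently $\{u_j\tilde u_j<0\}\subset\{|u|\le\varepsilon_j\}$ with $\varepsilon_j\to0$, and the measure of this set tends to zero.

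\smallskip
\textbf{Step 3.} Outside $E$ we have $|au-\tilde a\tilde u|=|J-\tilde J|$. On $E$ we have $|au-\tilde a\tilde u|\le\sqrt{V_0}|w|$. Let $G$ be the Dirichlet Green operator of $-\Delta$. By \eqref{id} and the comparison principle,
\begin{equation}\label{green}
|w|\le CG|J-\tilde J|+CG(1_E|w|).
\end{equation}
The kernel of $G$ is at most $C|x-y|^{1-n}$. By Schur's test, $G$ is bounded on every $L^q(\Omega)$, and $1_EG1_E$ has norm at most $C|E|^{1/n}$.

If $\|J-\tilde J\|_{L^1(\Omega)}$ is small enough, we multiply \eqref{green} by $1_E$ and absorb the last term, using Step 2. This gives $\|1_Ew\|_{L^q}\le C\|J-\tilde J\|_{L^q}$. Then \eqref{green} gives the same bound for $w$. Since
\begin{equation}\label{alg}
(a-\tilde a)|u|=J-\tilde J-\tilde a(|u|-|\tilde u|),
\end{equation}
estimate \eqref{lip} follows. If $\|J-\tilde J\|_{L^1(\Omega)}$ is not small, \eqref{lip} follows from the a priori bounds.

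\smallskip
\textbf{Step 4.} For the converse, note that $(\Delta+V)w=(\tilde V-V)(u-w)$. The Dirichlet inverse of $\Delta+V$ maps $L^p$ to $W^{2,p}$. It is thus bounded on $L^\infty$, on $L^1$ by symmetry, and on every $L^q$ by interpolation. For $\|V-\tilde V\|_{L^\infty}$ small, we obtain
\begin{equation}\label{fwd}
\|w\|_{L^q}\le C_V\|(V-\tilde V)u\|_{L^q},\qquad\|w\|_{W^{2,p}}\le C_V\|(V-\tilde V)u\|_{L^p}.
\end{equation}
Together with \eqref{alg}, this proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Apply Theorem \ref{interp} to a fixed multiple of $V-\tilde V$, and use \eqref{lip} with $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The lower bound is sufficient by \eqref{basic} and \eqref{lip}, on optimizing in $r$.

Conversely, fix $\phi\in C_0^\infty(B(0,1))$ with $\phi(0)=1$. For $x\in\omega$ and $r\le1$, put $\tilde V=V+\eta r^\alpha\phi((\cdot-x)/r)$. If $\eta>0$ is small, independently of $x$ and $r$, the Dirichlet problem for $\tilde V$ is solvable, and $(\tilde V,\tilde u)\in\mathscr A_K$ by \eqref{fwd}. The assumed estimate and \eqref{conv} give
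\[
r^{\alpha+N+n/q}\le C\|J-\tilde J\|_{L^q(\Omega)}\le Cr^\alpha\|u\|_{L^q(\Omega(x,r))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose coordinates so that $0\in\Gamma$ and $\Omega\subset\{x_n>0\}$. By the assumption on $\Theta$, there are $0<r_j\le4^{-j}$ such that
\begin{equation}\label{rj}
\Theta\left(\exp(-2^{-j-4}/r_j)\right)\le4^{-j}r_j^\alpha .
\end{equation}
For $\operatorname{Re}z\ge0$, set
\[
F(z)=\exp\Big(-z^{-1/2}-\sum_{j\ge1}\frac{2^{-j}}{z+r_j}\Big).
\]
We have $|F(z)|\le e^{-(2|z|)^{-1/2}}$, and each derivative of the exponent is bounded by a power of $1/|z|$ near $0$. So $F$ is smooth on the closed half plane. Also $|F(z)|\le\exp(-2^{-j-2}/r_j)$ for $|z|\le r_j$.

We convert the harmonic function $U=\operatorname{Re}F$ into a solution of the Helmholtz equation by Vekua's transform \cite{Ve}. With $z=x_n+ix_1$, let
\[
u(x)=U(z)+\sum_{l\ge1}\frac{(-\overline V/4)^l}{l!\,(l-1)!}|z|^{2l}U_l(z),\qquad U_l(z)=\int_0^1(1-t)^{l-1}U(tz)\,dt .
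\]
Integration by parts gives $\Delta(|z|^2U_1)=4U$, and $\Delta(|z|^{2l}U_l)=4l(l-1)|z|^{2l-2}U_{l-1}$ for $l\ge2$. Hence $u$ is smooth in $\{x_n\ge0\}$ and $\Delta u+\overline Vu=0$.

On the positive real axis $U$ is positive and increasing, so $u=U(1+O(z^2))>0$ there for small $z$. By analyticity, $u$ is not identically zero in $\Omega$. Since $\overline V$ is not an eigenvalue, $h=u|_\Gamma$ is nonzero.

Fix a nonzero $\phi\in C_0^\infty(B(0,1/4))$, and put
\[
V_j(x)=\overline V+2^{-j}r_j^\alpha\phi(x/r_j-e_n/2).
\]
For large $j$, the perturbation has compact support in $\Omega(0,r_j)$, and its $C^{0,\alpha}$ norm is $O(2^{-j})$. Let $u_j$ be the solution for $V_j$ with trace $h$. By the bound on $F$ and \eqref{fwd},
\[
\sup_{\Omega(0,r_j)}|u|+\|u_j-u\|_{C^1(\overline\Omega)}\le t_j:=C\exp(-2^{-j-2}/r_j).
\]
Where $|u|>t_j$, we have $V_j=\overline V$, and $u_j$ has the sign of $u$. Therefore
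\[
|J_j-J|\le Ct_j,\qquad|\nabla(J_j-J)|\le Ct_j/r_j+C|\nabla u|\,1_{\{|u|\le t_j\}}.
\]
Multiplying the equation for $u$ by $\max(-t_j,\min(u,t_j))$ and integrating by parts, we get $\int_{\{|u|\le t_j\}}|\nabla u|^2\le Ct_j$. Thus, for large $j$,
\[
\|J_j-J\|_{H^1(\Omega)}+\|J_j-J\|_{L^\infty(\Omega)}\le C\big(t_j/r_j+t_j^{1/2}\big)\le\exp(-2^{-j-4}/r_j).
\]
By \eqref{rj}, the quotient in the theorem is at least $c2^j$.

If $\Omega$ is a ball, $h$ is real analytic and not identically zero on the connected set $\Gamma\setminus\{0\}$. These points are regular by Remark \ref{rem}. The origin is not, by Theorem \ref{T1} and the estimate just proved.
\end{proof}

\appendix
\section{Estimates of unique continuation}

Propositions \ref{P1} and \ref{P2} are proved by duality. If $u\in\mathscr S$, $\chi\in C^2$, and $\psi$ is of class $W^{2,p}$ and vanishes on $\Gamma$ near $\operatorname{supp}\chi$, then
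\begin{equation}\label{G}
\int_\Omega\chi u(\Delta\psi+V\psi)+\int_\Omega u(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi)=\int_\Gamma\chi u\,\partial_\nu\psi .
\end{equation}
We first solve $\Delta\psi=g$ with weighted bounds. We then add almost harmonic functions to $\psi$ so that $\partial_\nu\psi\le0$. After this correction, the positive part of $u$ can be discarded from the boundary term.

We use the following flattening of the boundary. Suppose that locally $\Omega=\{x_n>\gamma(x')\}$, with $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $|\nabla^2\gamma|\le\varkappa$. The map $y=(x',x_n-\gamma(x'))$ preserves volume. If $\psi(x)=\Psi(y)$ and $\varkappa|y|\le1$, then
\begin{equation}\label{flat}
|\Delta\psi(x)-\Delta\Psi(y)|\le C\varkappa\big(|y||\nabla^2\Psi(y)|+|\nabla\Psi(y)|\big).
\end{equation}
If $\Psi=0$ on $\{y_n=0\}$, then $-\partial_\nu\psi=(1+|\nabla\gamma|^2)^{1/2}\partial_n\Psi$ on $\Gamma$. We write $\langle y\rangle=1+|y|$.

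\begin{lemma}\label{corr}
Let $\eta>0$ and $a\in\mathbb R^n$ satisfy $a_n\ge4\eta$ and $|a|\le1/\eta$. There is a real harmonic function $\Phi$ on $\{y_n\ge0\}$ such that $\Phi(y',0)=0$, $\partial_n\Phi(y',0)\ge0$, $\partial_n\Phi(y',0)\ge e^{a'\cdot y'}$ for $|y'|\le\sqrt n$, and
\[
|\nabla^i\Phi(y)|\le C(n,\eta)\langle y\rangle^{-n-2}e^{a\cdot y},\qquad i=0,1,2.
\]
\end{lemma}

\begin{proof}
Choose $g(y')=\int\hat g(\xi)e^{i\xi\cdot y'}d\xi$ with $\hat g\in C_0^\infty(\{|\xi|<\eta\})$, $g\ge0$, and $g\ge1$ for $|y'|\le\sqrt n$. A suitably dilated square of a real band-limited function will do. Set
\[
\Phi(y)=\int\hat g(\xi)e^{\zeta\cdot y'}s(y_n,\zeta)\,d\xi,\qquad\zeta=a'+i\xi,\quad s(y_n,\zeta)=\frac{\sin(y_n\sqrt{\zeta\cdot\zeta})}{\sqrt{\zeta\cdot\zeta}}.
\]
This function is real and harmonic, with Cauchy data $0$ and $e^{a'\cdot y'}g(y')$.

The function $s$ is entire in $\zeta$, and $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$. By Cauchy's estimates, each derivative of $s$ in $(y_n,\xi)$ is $O(e^{3\eta y_n})$ for $|\xi|\le\eta$. Integrating by parts in $\xi$, we get $|\nabla^i\Phi|\le C\langle y'\rangle^{-n-2}e^{a'\cdot y'+3\eta y_n}$. The bound follows because $a_n\ge4\eta$.
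\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\epsilon=\sigma/2$. Choose $\lambda\ge2$ so large that $\ell=4\lambda$ satisfies $\ell^{-\epsilon}/12\ge\lambda^{-\sigma}$. Put $L=2^{1/\epsilon}\ell$ and $\Lambda=4L$.

Move the origin to $x_0-r\nu(x_0)$ and dilate by $1/r$, keeping the notation $\Omega,\Gamma,u,V$. If $r_1$ is small, then $B(0,1)\subset\Omega$ and $|V|\le1$, while $\Gamma\cap B(0,4L)$ is a graph with curvature at most $1$ on which $x\cdot\nu\ge1/2$. Also $u\ge0$ on $\Gamma\cap B(0,3L)$. Set
\[
\varphi(x)=|x|^{-\epsilon},\quad D=\Omega\cap\{1/8<|x|<3L\},\quad D'=\Omega\cap\{1/4<|x|<2L\}.
\]
Below, $\tau$ is a large parameter and the constants do not depend on it.

\smallskip
\textbf{Step 1: the Dirichlet Carleman inequality.} For $f\in H^2(\Omega)\cap H_0^1(\Omega)$ vanishing outside $D$, we have the classical estimate
\begin{equation}\label{carl}
\tau^{3/2}\|e^{\tau\varphi}f\|_{L^2(D)}\le C\|e^{\tau\varphi}\Delta f\|_{L^2(D)}.
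\end{equation}
We recall the proof. Write $x=e^t\vartheta$ with $\vartheta\in\mathbb S^{n-1}$, and put $w=|x|^{(n-2)/2}e^{\tau\varphi}f$ and $\beta=\epsilon\tau e^{-\epsilon t}$. Then
\[
Pw:=|x|^{(n+2)/2}e^{\tau\varphi}\Delta f=(\partial_t^2+\Delta_\vartheta)w+2\beta w_t+\big(\beta^2-\epsilon\beta-(n-2)^2/4\big)w .
\]
Multiply by $w_t$ and integrate with respect to $dt\,d\vartheta$. By Rellich's identity, the first term contributes $\frac12\int|\partial_{\mathbf n}w|^2\mathbf n_t$ over the image of $\Gamma$, where $\mathbf n$ is the outer normal in the cylinder. This is nonnegative because $x\cdot\nu>0$. For $\beta\ge\epsilon$ we obtain
\[
2\int\beta w_t^2+\frac\epsilon2\int\beta^2w^2\le\int w_tPw\le2\int\beta w_t^2+\int\frac{(Pw)^2}{8\beta},
\]
which gives \eqref{carl}.

\smallskip
\textbf{Step 2: the dual solution.} Fix $\chi\in C_0^\infty(\{1/4<|x|<2L\})$ with $0\le\chi\le1$ and $\chi=1$ for $1/2\le|x|\le L$. Let $Q$ range over the closed cubes of a grid of side $1/\tau$ that meet $\overline{D'}$. The weight $e^{\tau\varphi}$ varies by a bounded factor on each $3Q$. Define
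\[
\|f\|_X^2=\sum_Q\|e^{-\tau\varphi}f\|_{L^\infty(Q\cap\Omega)}^2,\qquad s_Q=\int_{Q\cap\Omega}e^{\tau\varphi}\chi|u|,\qquad S^2=\sum_Qs_Q^2 .
\]
Then $\int_\Omega\chi|uf|\le S\|f\|_X$. We may assume $S>0$. Let $g=S^{-1}s_Qe^{\tau\varphi}\operatorname{sgn}u$ on $Q\cap D'$, and $g=0$ elsewhere. Then
\[
\int_\Omega\chi ug=S,\qquad\|g\|_X\le1,\qquad\|e^{-\tau\varphi}g\|_{L^2(D)}\le\tau^{-n/2}.
\]

By \eqref{carl} and the Hahn--Banach theorem, there is $\psi_0$ such that $\int\psi_0\Delta f=\int gf$ for all $f$ as in Step 1, and
\[
\|e^{-\tau\varphi}\psi_0\|_{L^2(D)}\le C\tau^{-(n+3)/2}.
\]
If $\zeta$ is a cutoff supported in $\{1/8<|x|<3L\}$, the functional $f\mapsto\int\zeta\psi_0\Delta f$ on $H^2(\Omega)\cap H^1_0(\Omega)$ is continuous for the $H^1$ norm. Hence $\zeta\psi_0\in H_0^1(\Omega)$. By elliptic regularity, $\psi_0$ is of class $W^{2,p}$ up to $\Gamma$ inside this annulus, with $\Delta\psi_0=g$ and zero trace.

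The local $W^{2,p}$ estimates at scale $1/\tau$ give
\[
\sup_{Q\cap\overline\Omega}\big(\tau|\psi_0|+|\nabla\psi_0|\big)\le C\big(\tau^{1+n/2}\|\psi_0\|_{L^2(3Q\cap\Omega)}+\tau^{-1}\|g\|_{L^\infty(3Q)}\big).
\]
Therefore the numbers $c_Q=\sup_{Q\cap\overline\Omega}e^{-\tau\varphi}(\tau|\psi_0|+|\nabla\psi_0|)$ satisfy
\begin{equation}\label{cQ}
\Big(\sum_Qc_Q^2\Big)^{1/2}\le C\tau^{-1/2}.
\end{equation}

\smallskip
\textbf{Step 3: correction of the sign.} For each $Q$ that meets $\Gamma$, pick $x_Q\in Q\cap\Gamma$. We construct $\psi_Q$, vanishing on $\Gamma$, such that $-\partial_\nu\psi_Q\ge0$ on $\Gamma$, $-\partial_\nu\psi_Q\ge e^{\tau\varphi}$ on $Q\cap\Gamma$, and
\begin{equation}\label{psiQ}
\tau|\psi_Q|+|\nabla\psi_Q|+|\Delta\psi_Q|\le Ce^{\tau\varphi}\langle\tau(x-x_Q)\rangle^{-n-1}.
\end{equation}

Use flattened coordinates $y$ centered at $x_Q$, and let $a=\nabla\varphi(x_Q)$ in these coordinates. Its normal component $a_n=\epsilon|x_Q|^{-\epsilon-2}x_Q\cdot\nu(x_Q)$ is bounded below, so Lemma \ref{corr} applies with a fixed $\eta$. Take $0\le\zeta\in C_0^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, and set
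\[
\psi_Q(x)=\Psi_Q(y)=C_1\tau^{-1}e^{\tau\varphi(x_Q)}\zeta(\sqrt\tau\,y)\Phi(\tau y).
\]
On the support we have $\tau\varphi(x)=\tau\varphi(x_Q)+\tau a\cdot y+O(1)$. The sign conditions therefore hold for a large fixed $C_1$, and
\[
|\nabla^i\Psi_Q|\le C\tau^{i-1}e^{\tau\varphi}\langle\tau y\rangle^{-n-2},\qquad i\le2 .
\]
Since $\Phi$ is harmonic, $\Delta\Psi_Q$ is supported where $|\tau y|\ge\sqrt\tau/2$, and it is bounded there by $C\sqrt\tau\,e^{\tau\varphi}\langle\tau y\rangle^{-n-2}$. Together with \eqref{flat}, these bounds prove \eqref{psiQ}.

Let $\psi=\psi_0+\sum c_Q\psi_Q$, where the sum is over the cubes that meet $\Gamma$. Then $\psi=0$ and $\partial_\nu\psi\le0$ on $\Gamma\cap\operatorname{supp}\chi$. By \eqref{cQ}, \eqref{psiQ} and Young's inequality on $\mathbb Z^n$,
\[
\tau\|\psi\|_X+\|\nabla\psi\|_X+\|\Delta\psi-g\|_X\le C\tau^{-1/2}.
\]

\smallskip
\textbf{Step 4: conclusion.} The right side of \eqref{G} is nonpositive for this $\psi$. Hence
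\[
S=\int_\Omega\chi ug\le C\tau^{-1/2}S+C\tau^{-1/2}\int_{\Omega\cap\operatorname{supp}\nabla\chi}e^{\tau\varphi}|u|.
\]
For large $\tau$ the first term on the right is absorbed. There are $O(\tau^n)$ cubes, so $\int_\Omega e^{\tau\varphi}\chi|u|\le C\tau^{n/2}S$.

Let $A_1,A_2,A_3$ be the integrals of $|u|$ over $\Omega(0,1/2)$, $\Omega(0,\ell)$ and $\Omega(0,2L)$. As $4^\epsilon\le2$ and $L^{-\epsilon}=\ell^{-\epsilon}/2$, we obtain
\[
e^{\tau\ell^{-\epsilon}}(A_2-A_1)\le C\tau^{n/2}\big(e^{2\tau}A_1+e^{\tau\ell^{-\epsilon}/2}A_3\big),
\]
and so
\[
A_2\le C\big(e^{2\tau}A_1+e^{-\tau\ell^{-\epsilon}/4}A_3\big).
\]
Since $A_2\le A_3$, this holds for all $\tau\ge0$ after increasing $C$. The choice $e^{3\tau}=A_3/A_1$ gives
\[
A_2\le CA_3(A_1/A_3)^{\ell^{-\epsilon}/12}\le CA_1^\theta A_3^{1-\theta}.
\]
It remains to note that $B(x_0,2\lambda)\subset B(0,\ell)$ and $B(0,2L)\subset B(x_0,\Lambda)$, and to undo the dilation.
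\end{proof}

The other two propositions rely on separation of variables. For a function $f$ on $\mathbb R^d$, $d\ge2$, write $|f|_\rho=\|f(\rho\,\cdot)\|_{L^2(\mathbb S^{d-1})}$.

\begin{lemma}\label{sph}
Let $k\ge1$ be an integer, and let $g\in L^2(\mathbb R^d)$ have compact support in $\mathbb R^d\setminus\{0\}$. There is a solution of $\Delta\Psi=g$ in $\mathbb R^d\setminus\{0\}$, odd in the last variable if $g$ is, such that
\begin{equation}\label{s1}
\sup_{\rho>0}\rho^{k+d-2}|\Psi|_\rho\le\frac1k\int_0^\infty s^{k+d-1}|g|_s\,ds .
\end{equation}
Consequently, for $f\in H^2(\mathbb R^d)$ with compact support in $\mathbb R^d\setminus\{0\}$,
\begin{equation}\label{s2}
\sup_{\rho>0}\rho^{-k}|f|_\rho\le\frac1k\int_0^\infty s^{1-k}|\Delta f|_s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j(s)$ be the projection of $g(s\,\cdot)$ on the spherical harmonics of degree $j$. Put $\Psi(\rho\,\cdot)=\sum_j\int K_j(\rho,s)g_j(s)s\,ds$, where
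\[
K_j(\rho,s)=\frac1{2j+d-2}\begin{cases}-\min\{(\rho/s)^j,(s/\rho)^{j+d-2}\},&j\ge k,\\[2pt]\big((s/\rho)^{j+d-2}-(\rho/s)^j\big)1_{\rho<s},&j<k.\end{cases}
\]
For $j=0$ and $d=2$, this is read as $\ln(s/\rho)1_{\rho<s}$. These are Green functions of the radial equations.

We claim that $(\rho/s)^{k+d-2}|K_j|\le1/k$. This is clear for $j\ge k$. For $j<k$ and $t=\ln(s/\rho)>0$, the left side equals
\[
e^{-(k-j)t}\,\frac{1-e^{-(2j+d-2)t}}{2j+d-2}\le\min\Big\{\frac1{2j},\frac1{e(k-j)}\Big\}\le\frac1k .
\]
Orthogonality and Minkowski's inequality give the convergence of the series and \eqref{s1}. Estimate \eqref{s2} follows by duality from $\int fg=\int\Psi\Delta f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We may assume $\rho\le R/8$, since otherwise the inequality holds for any large $b$. Move the origin to $x_0$, dilate by $2/R$ and flatten the boundary. After the dilation, \eqref{flat} holds with $\varkappa\le CR$, and the potential is $O(R^2)$. For small $c_0$, the half ball $\{|y|<1,\ y_n>0\}$ corresponds to a subset of $\Omega(x_0,R)$, and $|x|/2\le|y|\le2|x|$ there. Denote by $U(y)$ the transformed solution, and set
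\[
E_j=\{y_n>0,\ 2^{-j-1}\le|y|<2^{-j}\},\qquad d\varsigma=|y|^{-n}dy .
\]

\smallskip
\textbf{Step 1: test functions.} Let $g$ be supported in $\overline{E_j}$, with $\||y|^{k+n}g\|_{L^p(d\varsigma)}=1$. We construct $\Psi$ on $\{y_n\ge0\}\setminus\{0\}$ with $\Delta\Psi=g$, such that $\Psi=0$ and $\partial_n\Psi\ge0$ on $\{y_n=0\}$, and
\begin{equation}\label{test}
|y|^{k+n-2}|\Psi|+|y|^{k+n-1}|\nabla\Psi|+\sup_i\||y|^{k+n}\nabla^2\Psi\|_{L^p(E_i,d\varsigma)}\le Ck^{n+1}.
\end{equation}
Here and below $C$ is independent of $j$ and $k$.

Extend $g$ as an odd function of $y_n$. Since $p\ge2$, Lemma \ref{sph} gives an odd solution $\Psi_0$ with $t^{k+n-2}|\Psi_0|_t\le C$ for all $t>0$. On a ball $B(y,|y|/(4k))$ the weight $|\cdot|^k$ varies by a bounded factor. On that ball, the $L^2$ mean of $\Psi_0$ is at most $Ck^{n/2}|y|^{2-n-k}$, and the $L^p$ mean of $g$ is at most $Ck^{n/2}|y|^{-n-k}$. Interior $W^{2,p}$ estimates on these balls show that $\Psi_0$ satisfies \eqref{test} with $Ck^{n/2+2}$ on the right, and that
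\[
|\nabla\Psi_0|\le C_2k^{n/2+1}|y|^{1-n-k}.
\]

To correct the sign, we use a homogeneous harmonic function. This parallels the use of Taylor coefficients of the Poisson integral in \cite{BR}. Let $d\vartheta$ be the uniform probability measure on $\mathbb S^{n-2}$, and put
\[
Z(y)=\int(y_n+iy'\cdot\vartheta)^kd\vartheta,\qquad\gamma_k=\int\vartheta_1^{k-1}d\vartheta\ge ck^{-(n-2)/2}.
\]
Then $Z$ is a real homogeneous harmonic polynomial with $|Z|\le|y|^k$. Since $k$ is odd, $Z$ is odd in $y_n$, and $\partial_nZ(y',0)=i^{k-1}k\gamma_k|y'|^{k-1}$. Thus
\[
\Phi_k=(i^{k-1}k\gamma_k)^{-1}|y|^{2-n-2k}Z
\]
is harmonic away from $0$, vanishes on $\{y_n=0\}$, and satisfies $\partial_n\Phi_k(y',0)=|y'|^{1-n-k}$. Interior estimates on the same balls give
\[
|\nabla^l\Phi_k|\le Ck^{n/2-2+l}|y|^{2-n-k-l},\qquad l\le2 .
\]
The function $\Psi=\Psi_0+C_2k^{n/2+1}\Phi_k$ has all the required properties.

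\smallskip
\textbf{Step 2: absorption.} Choose the integer $\ell$ with $r/2<2^{-\ell}R\le r$. Let $0\le\chi\le1$ be a cutoff supported in $\{2^{-\ell-1}<|y|<1\}$, equal to $1$ on $E_1\cup\dots\cup E_{\ell-1}$, with $|\nabla^l\chi|\le C|y|^{-l}$ for $l\le2$. With $p'=p/(p-1)$, put
\[
\beta=\max_{0\le j\le\ell}\||y|^{-k}\chi U\|_{L^{p'}(E_j,d\varsigma)} .
\]
There is $g$ as in Step 1 with $\int\chi Ug\,dy=\beta$. Insert the corresponding $\psi(x)=\Psi(y)$ in \eqref{G}. By \eqref{flat}, \eqref{test} and H\"older's inequality, the errors due to the curvature and to the potential contribute at most $CRk^{n+1}2^{-i}\beta$ on $E_i$. Since $\partial_\nu\psi\le0$, we get
\[
\beta\le Ck^{n+1}\Big(R\beta+\int_{E_0\cup E_\ell}\frac{|U|\,dy}{|y|^{k+n}}+\int_{2^{-\ell-1}<|y'|<1}\frac{U_-(y',0)\,dy'}{|y'|^{k+n-1}}\Big).
\]
For small $c_0$, the condition $R\le c_0k^{-n-1}$ allows us to absorb the first term.

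Let $\tilde m(t)$ be the integral of $|U|$ over $\{|y|<t,\ y_n>0\}$. For $1\le i<\ell$ we have $\int_{E_i}|U|\le C2^{-i(k+n)}\beta$. Summing over $j\le i<\ell$, we find, for $1\le j<\ell$,
\[
2^{j(k+n)}\tilde m(2^{-j})\le C^k\Big(2^{\ell(k+n)}\tilde m(2^{-\ell})+\tilde m(1)+\int_{|y'|<1}\frac{U_-(y',0)\,dy'}{(2^{-\ell}+|y'|)^{k+n-1}}\Big).
\]
Finally, $m(x_0,Rt/4)\le(R/2)^n\tilde m(t)\le m(x_0,Rt)$ for $t\le1$. Choosing $j$ with $2^{-j}R/8<\rho\le2^{-j}R/4$, we obtain the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
By the uniform interior ball condition, each $x\in\overline\Omega$ lies on the boundary of a ball of fixed radius contained in $\Omega$. Add two dummy variables, and regard $u$ as a solution in the ball of $\mathbb R^d$, $d=n+2$, with the same center and radius. After a similarity, $x=0$ and this ball is $B(e_d/2,1/2)$.

The Kelvin transform $v(y)=|y|^{2-d}u(y/|y|^2)$ satisfies, in $\{y_d>1\}$,
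\[
\Delta v+Wv=0,\qquad|W|\le C|y|^{-4},\qquad|v|+|\nabla v|\le C|y|^{2-d}.
\]
Because $d\ge4$, both $v$ and $\nabla v$ are bounded in $L^2(\{2<y_d<3\})$. This is the purpose of the dummy variables. By \eqref{low}, $\|v\|_{L^2(B(6e_d,1))}\ge c$.

Let $T\ge20$, $P=Te_d$ and $\rho=|y-P|$. Put $f=\chi_1(y_d)\chi_2(\rho/T)v$. Here $\chi_1=0$ on $(-\infty,2]$ and $\chi_1=1$ on $[3,\infty)$, while $\chi_2$ is supported in $[1/8,3]$ and equals $1$ on $[1/4,2]$. Then $\Delta f=-Wf+F_1+F_2$, where
\begin{itemize}
\item $F_1$ is supported in $\{T/8\le\rho\le T/4\}$, and $|F_1|\le C\sup_{B(P,T/2)}|v|$ by interior estimates;
\item $F_2$ is supported in $\{T-3\le\rho\le3T\}$, and $\|F_2\|_{L^2}\le C$.
\end{itemize}
Write $\|\cdot\|_\rho$ for the norm of $L^2(\partial B(P,\rho))$. Since $\rho$ is comparable to $T$ on the support of $f$, estimate \eqref{s2} centered at $P$ gives
\[
\mathcal N:=\sup_\rho(T/\rho)^k\|f\|_\rho\le\frac{CT}k\int(T/\rho)^k\|\Delta f\|_\rho\,d\rho .
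\]

Take $k=\lceil AT\rceil$, with $A\ge1$ to be fixed. On $\partial B(P,\rho)\cap\{y_d>1\}$ we have $|W|\le C\max(1,|\rho-T|)^{-4}$, which is integrable in $\rho$. So the term $Wf$ contributes at most $C\mathcal N/A$, and it is absorbed for large $A$. We bound the contribution of $F_2$ by the Cauchy--Schwarz inequality, using $\int_{T-3}^\infty(T/\rho)^{2k}d\rho\le(T/(T-3))^{2k}$. On the other hand, $f=v$ on $B(6e_d,1)$, where $T-7<\rho<T-5$. Therefore
\[
c\Big(\frac T{T-5}\Big)^k\le\mathcal N\le C\Big(\frac T{T-3}\Big)^k+C8^kT^d\sup_{B(P,T/2)}|v|,
\]
with $c$ and $C$ independent of $A$ and $T$. Since $((T-3)/(T-5))^k\ge e^A$, a large fixed $A$ yields $\sup_{B(P,T/2)}|v|\ge e^{-CT}$.

The ball $B(P,T/2)$ corresponds to points within distance $C/T$ of $x$. Hence $\sup_{\Omega(x,r/2)}|u|\ge e^{-C/r}$ for small $r$. As $\nabla u$ is bounded uniformly on $\mathscr A$, this gives $m(x,r)\ge e^{-C'/r}$. The remaining $r\le1$ follow by monotonicity.
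\end{proof}

\end{document}
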